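\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the computational complexity of the coefficient problem for conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficient problem asks which numbers $a_2,\dots,a_n$ begin the Taylor series of a conformal map of the unit disk. We give an algorithm, polynomial in $n$ and $1/\eps$, which either shows that there is no such map, or constructs one with exactly these coefficients on the disk of radius $1-\eps$. Interpolation at arbitrarily many points and linear extremal problems are solved in quasi-polynomial time. Systems of linear inequalities on the coefficients are shown to be $\mathbf{NP}$-hard.
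\end{abstract}

\section{Introduction}

\subsection{Foreword}

Binder, Braverman and Yampolsky \cite{BBY} proved upper and lower bounds on the complexity of the Riemann map of a given domain. In particular, accuracy $\eps$ can be reached in time polynomial in $1/\eps$. In the classical problems of conformal mapping, however, the domain is the unknown. One asks whether \emph{some} conformal map fits given data, or how large a given quantity can be over \emph{all} conformal maps.

The basic question of this kind is the coefficient problem, which goes back to Bieberbach and is the subject of the monograph of Schaeffer and Spencer \cite{SS}. Its analogues for bounded functions and for functions with positive real part were settled by Carath\'eodory, Toeplitz and Schur, whose criteria are efficient algorithms. Those classes are convex, and the class of conformal maps is not. We show that its coefficient problem nevertheless has a fully polynomial approximation scheme. We also give upper and lower bounds for more general interpolation and extremal problems.

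\subsection{Background in computational complexity theory}

All algorithms are deterministic, and time means the number of bit operations. A complex number is \emph{rational} if its real and imaginary parts are. Numerical inputs are rational, and so are the coefficients of the rational functions we output. As in the pixel setting of \cite{BBY}, the cost of accuracy $\eps$ is measured against $1/\eps$. A running time is \emph{quasi-polynomial} in $N$ if it is $2^{(\log N)^{O(1)}}$.

The integer $N$ is always taken larger than a suitable absolute constant. The letters $c,C$ denote positive absolute constants. The letter $\Lambda$ denotes a power $N^C$, whose exponent may change from one occurrence to the next.

\subsection{Coefficient regions and functionals}

Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ in the unit disk $\D$.

\begin{defn}
The \emph{coefficient region} $V_n\subset\C^{n-1}$ is the set of vectors $(a_2,\dots,a_n)$ which arise from functions in $S$. For $a\in\C^{n-1}$, the \emph{radius of univalence} $\varrho(a)$ is the supremum of the $\rho$ for which some function $z+a_2z^2+\dots+a_nz^n+O(z^{n+1})$ is holomorphic and univalent in $|z|<\rho$.
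\end{defn}

Since $S$ is compact, $V_n=\{a:\varrho(a)\ge1\}$.

\begin{defn}
A \emph{local functional of size $N$} is an expression
$$L(f)=\int_0^{2\pi}\Phi\bigl(\theta,f(\rho e^{i\theta}),f'(\rho e^{i\theta})\bigr)\,d\theta ,$$
where $\rho\in[1/2,1-1/N]$ is rational, and $\Phi:[0,2\pi]\times\C^2\to\R$ is $N$-Lipschitz with $|\Phi(0,0,0)|\le N$. Approximate values of $\Phi$ are supplied by an oracle.
\end{defn}

By Cauchy's formula, $\Re\sum_{j\le n}\lambda_ja_j$ with $|\lambda_j|\le1$ is a local functional of size $O(n)$. On $S$, the real part of the $n$-th coefficient of $1/f$ agrees with a local functional of size $n^{O(1)}$. So does the integral mean of a fixed power of $|f'|$ over $|z|=1-1/n$.

\subsection{Background in complex analysis}

The facts on univalent functions below are in \cite{Duren,Pom}. We use Koebe's one-quarter and distortion theorems freely. Let $\Sigma$ be the class of univalent functions $F(z)=z+b_0+b_1/z+\cdots$ in $|z|>1$. The area theorem gives $|b_k|\le1$ for $k\ge1$. If $b_0=0$, then $|F(z)|\le2|z|$. The \emph{square root transform} $F(z)=f(z^{-2})^{-1/2}$ is a bijection from $S$ onto the odd functions in $\Sigma$.

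\begin{prop}[Goluzin's inequality]\label{goluzin}
If $F\in\Sigma$ and $|z|,|z'|\ge\rho>1$, then
$$(1-\rho^{-2})|z-z'|\le|F(z)-F(z')|\le(1-\rho^{-2})^{-1}|z-z'|.$$
\end{prop}

\begin{prop}[Becker's criterion]\label{becker}
A locally univalent function in $\D$ with $(1-|z|^2)|f''/f'|\le1$ is univalent.
\end{prop}

Let $\varphi$ be a nonzero polynomial quadratic differential on $\C$. Away from its zeros there are \emph{natural coordinates} $x+iy=\int\sqrt\varphi$. Lengths and areas in these coordinates are called \emph{flat}. Give $\C$ the pseudometric $\inf\int|\Re\sqrt\varphi|$, with the infimum over paths joining two points. Let $u:\C\to T$ be the projection onto the associated metric space. We need the following standard description of the trajectories of $\varphi$; see \cite{Jenkins,Strebel,AW}.

\begin{prop}\label{tree}
The space $T$ is a metric tree with finitely many edges, some of them infinite. The preimage of its vertices has zero area, and over the interior of an edge $u$ is locally given by the coordinate $x$. Up to finitely many horizontal trajectories, the plane is a finite union of horizontal strips and half-planes. In each of them $x$ runs through $\R$, and $u(x+iy)=\iota(x)$ for an isometric embedding $\iota:\R\to T$.
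\end{prop}

\subsection{Results}

Our main result is proved in Section \ref{sec:poly}.

\begin{thm}\label{thm:main}
There is an algorithm which, given $a=(a_2,\dots,a_n)$ and $0<\eps<1$, does one of the following:
\begin{itemize}
\item[(i)] it reports, correctly, that $a\notin V_n$;
\item[(ii)] it outputs a rational function $f(z)=z+a_2z^2+\dots+a_nz^n+O(z^{n+1})$ which is holomorphic and univalent in $|z|<1-\eps$.
\end{itemize}
Its running time is polynomial in $n$, $1/\eps$ and the length of the input.
\end{thm}

In case (ii) the point $\bigl((1-\eps)^{k-1}a_k\bigr)_k$ lies in $V_n$. Thus one can decide whether to draw a pixel of $V_n$ in time polynomial in both the resolution and the dimension.

\begin{cor}\label{cor:radius}
For $a\ne0$, the radius $\varrho(a)$ can be computed with relative error $\eps$ in time polynomial in $n$, $1/\eps$ and the length of the input.
\end{cor}

The algorithm is a greedy search with Schiffer's and Loewner's variations. Such a search can stall only near a solution of Schiffer's differential equation. Teichm\"uller \cite{Teich} proved that exact solutions lie on the boundary of the coefficient region. We need this for approximate solutions, and we obtain it with a constant which does not depend on the number of coefficients.

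\begin{thm}\label{thm:stable}
Let $m\ge2$ and $0<\eps\le1/(2m)$. Let $F$ and $G$ be univalent in $|z|>1$ and $|z|>1-\eps$ respectively, with simple poles at $\infty$ and $G-F=O(z^{-m})$. Let $P$ be a polynomial of degree at most $m-2$, and put
$$Q(z)=z^2F'(z)^2P(F(z))=\sum_{k\le m}Q_kz^k .$$
Suppose that on some circle $|z|=r\in(1,2]$ we have $|Q|\le M$ and $\dist(Q,[0,\infty))\le\eta\le M$. Then
$$\eps\,|Q_k|\le C\sqrt{M\eta}\qquad(0\le k\le m).$$
\end{thm}

In Section \ref{sec:quasi} we treat a much wider class of problems by a different method. An \emph{interpolation condition} prescribes the value and finitely many consecutive derivatives of $f$ at a point. The normalization $f(0)=0$, $f'(0)=1$ is always included.

\begin{thm}\label{thm:quasi}
Suppose we are given any number of interpolation conditions at points of $|z|<1-1/N$, local functionals $L_1,\dots,L_k$ of size $N$, and numbers $c_1,\dots,c_k$. In time $2^{O(\log^3N+k\log N)}$, multiplied by a polynomial in the length of the input, one can do one of the following:
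\begin{itemize}
\item[(i)] report, correctly, that no $f\in S$ satisfies the interpolation conditions and all the inequalities $L_i(f)\le c_i$;
\item[(ii)] output a rational function $f$, holomorphic and univalent in $|z|\le1-1/N$, which satisfies the interpolation conditions exactly and has $L_i(f)\le c_i+1/N$ for all $i$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:extremal}
The maximum over $S$ of a local functional of size $N$ can be computed within $1/N$ in time $2^{O(\log^3N)}$.
\end{cor}

This covers the sharp constant in every linear coefficient inequality for $S$, the maximal integral means of $|f'|$, and the numbers $\max_\Sigma|b_n|$.

In Section \ref{sec:low} we show that a large number of linear conditions makes the problem hard. So the tractability in Theorem \ref{thm:main} depends on which conditions are imposed.

\begin{thm}\label{thm:hard}
From a 3-CNF formula with $\nu$ variables and $\nu'$ clauses one can construct, in polynomial time, integers $n,N=\nu^{O(1)}$ and $k=O(\nu+\nu')$ inequalities $\Re\sum_{j\le n}\lambda_{ij}a_j\le c_i$, with $|\lambda_{ij}|\le1$, such that the following holds. If the formula is satisfiable, some $f\in S$ satisfies them all. Otherwise no normalized univalent function in $|z|<1-1/N$ satisfies them all, even with error $1/N$.
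\end{thm}

Under the Exponential Time Hypothesis \cite{IPZ}, the exponent $k\log N$ in Theorem \ref{thm:quasi} therefore cannot be replaced by $o(k)$.

\subsection{Comparison with known results}

The complexity bounds of \cite{BBY}, and the later ones of Binder and Braverman \cite{BB} and Rettinger \cite{Ret2}, concern a domain which is given. Problems which range over a compact class of maps can be attacked by exhaustive search; see Rettinger \cite{Ret1} for Bloch's constant. For the problems above, a search through Taylor polynomials takes time exponential in the resolution. We know of no earlier subexponential bound for any of them.

The qualitative theory of $V_n$ is due to Teichm\"uller \cite{Teich}, Schaeffer and Spencer \cite{SS}, Jenkins \cite{Jenkins} and Babenko \cite{Bab}, among others. Boundary points correspond to slit maps which solve Schiffer's equation. This describes $V_3$ explicitly, but in general it leads to transcendental period conditions and a choice of a slit tree. De Branges' theorem $|a_k|\le k$ \cite{dB} determines the projections of $V_n$ to the coordinate axes.

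Several of our tools are classical. The variations are those of Schiffer \cite{Schiffer} and Loewner, and their realization through a Laurent decomposition is in the spirit of Goluzin's method (see \cite{Pom}). Theorem \ref{thm:stable} follows Teichm\"uller's length--area argument. The additional gradient term in \eqref{eq:pointwise} is a form of the convexity of energy for maps into trees, as in Gromov and Schoen \cite{GS}. Dynamic programming over oriented triangulations was used by Shor and Van Wyk \cite{SVW} to recognize boundaries of immersed disks.

The exponents in our running times are large, and we have not tried to reduce them. We do not know whether $1/\eps$ can be replaced by $\log(1/\eps)$ in Theorem \ref{thm:main}.

\section{Solving the coefficient problem in polynomial time}\label{sec:poly}

\subsection{Approximate solutions of Schiffer's equation}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
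We may assume $P\ne0$ and $M=1$. After an affine change of the target, absorbed into $P$, both $F$ and $G$ have the form $z+O(1/z)$. Put $\varphi=-P(w)\,dw^2$, and let $u:\C\to T$ be as in Proposition \ref{tree}. Areas and gradients in the $w$-plane are flat unless stated otherwise.

Write $C_\rho=\{|z|=\rho\}$. Let $K$ and $K'$ be the Jordan domains bounded by $F(C_r)$ and $G(C_r)$. Along $F(re^{i\theta})$ we have $\varphi=Q\,d\theta^2$. Since $(\Im\sqrt Q)^2=(|Q|-\Re Q)/2\le\eta$,
\begin{equation}\label{eq:boundary}
|\sqrt\varphi|\le d\theta,\qquad|\Im\sqrt\varphi|\le\sqrt\eta\,d\theta\qquad\text{on }\partial K .
\end{equation}
Up to a null set, $K$ is a union of horizontal segments with ends on $\partial K$. The map $u$ is isometric on each of them, so each has length at most that of $\partial K$. Their total transverse measure is at most $2\pi\sqrt\eta$. Hence
\begin{equation}\label{eq:areaK}
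\area K\le4\pi^2\sqrt\eta .
\end{equation}
We shall prove a similar bound for $K'$.

\medskip\noindent\emph{The displacement function.}
For $\rho>4$ put $W=F(\{r<|z|<\rho\})$, $\Psi=G\circ F^{-1}$, and
$$D(w)=\dist_T\bigl(u(w),u(\Psi(w))\bigr).$$
This is a locally Lipschitz function. For $|z|\ge4$ the area theorem gives $|F(z)-z|,|G(z)-z|\le1/3$ and $|G(z)-F(z)|\le3|z|^{-m}$. By the maximum principle $|Q|\le8^m$ on $C_8$, and $|zF'|\ge1$ there. Thus $|P|\le8^m$ on $F(C_8)$, and so in the disk $|w|\le5$. Joining $F(z)$ to $G(z)$ by a segment, we get
\begin{equation}\label{eq:anchor}
D\le3\cdot4^{-m}8^{m/2}\le3\qquad\text{on }F(C_4).
\end{equation}

Now let $\rho\to\infty$ with everything else fixed. On $F(C_\rho)$ we have $D=O(\rho^{-m/2-1})$, and this curve has flat length $O(\rho^{m/2})$. The linear homotopy from $F(C_\rho)$ to $G(C_\rho)$ sweeps out Euclidean area $O(\rho^{1-m})$, on which $|P|=O(\rho^{m-2})$. Therefore
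\begin{equation}\label{eq:outer}
\begin{gathered}
\int_{F(C_\rho)}D\,|\Im\sqrt\varphi|=o(1),\\
\area\Psi(W)-\area W=\area K-\area K'+o(1).
\end{gathered}
\end{equation}

\medskip\noindent\emph{A pointwise inequality.}
Let $\lambda$ be the factor by which $\Psi$ stretches flat lengths. Consider the part of $W$ in one horizontal strip or half-plane, where $u=\iota(x)$. Define $\sigma(w)\in\R$ by requiring that $\iota(\sigma(w))$ be the point of the line $\iota(\R)$ nearest to $u(\Psi(w))$. Then $\sigma$ is locally Lipschitz and $|\sigma-x|\le D$. We claim that almost everywhere
\begin{equation}\label{eq:pointwise}
\lambda^2-2\,\partial_x\sigma+1\ge\tfrac12|\nabla D|^2 .
\end{equation}
For almost every $w$, the point $u(\Psi(w))$ is interior to an edge. If this edge is not contained in $\iota(\R)$, then $\sigma$ is constant near $w$, and \eqref{eq:pointwise} follows from $|\nabla D|\le1+\lambda$. If it is contained in $\iota(\R)$, then near $w$ we have $|\nabla\sigma|=\lambda$ and $D=|\sigma-x|$. In that case the left side equals $|\nabla(\sigma-x)|^2$, and the claim holds again.

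\medskip\noindent\emph{Length and area.}
The integral of $\partial_x\sigma-1$ over a maximal horizontal segment in $W$ is at least minus the sum of the values of $D$ at its ends. Put $\mathcal D=\int_W|\nabla D|^2$. Integrating \eqref{eq:pointwise} and using Fubini's theorem in each strip, we obtain
$$\area\Psi(W)-\area W=\int_W(\lambda^2-1)\ge\tfrac12\mathcal D-2\int_{\partial W}D\,|\Im\sqrt\varphi| .$$
The Dirichlet integral is conformally invariant. So \eqref{eq:anchor} and the Cauchy--Schwarz inequality along the radii from $C_r$ to $C_4$ give
$$\int_0^{2\pi}D(F(re^{i\theta}))\,d\theta\le6\pi+\sqrt{2\pi\log4\cdot\mathcal D}\le6\pi+3\sqrt{\mathcal D}.$$
Together with \eqref{eq:boundary} and \eqref{eq:outer}, this yields
$$\area K'\le\area K+12\pi\sqrt\eta+6\sqrt{\eta\mathcal D}-\tfrac12\mathcal D+o(1).$$
Since $6\sqrt{\eta\mathcal D}-\mathcal D/2\le18\eta$, we conclude from \eqref{eq:areaK} that $\area K'\le C\sqrt\eta$.

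Finally, $Q^*=z^2G'^2P(G)$ satisfies $Q^*-Q=O(1/z)$, so its coefficients of index $k\ge0$ are the $Q_k$. The domain $K'$ contains $G(\{1-\eps<|z|<1\})$. Thus for $0\le k\le m$,
$$\area K'\ge\int_{1-\eps}^1\int_0^{2\pi}|Q^*(se^{i\theta})|\,d\theta\,\frac{ds}s\ge2\pi|Q_k|\,\eps(1-\eps)^m\ge\pi\eps|Q_k| ,$$
which proves the theorem.
\end{proof}

\subsection{Jets}

For the rest of this section $m=2n-2\le N$, $\delta=N^{-6}$ and $r=1+\delta$. Let $\U$ be the class of odd univalent functions $F(z)=bz+O(1/z)$ in $|z|>1$ with $1/2\le|b|\le2$. All estimates are uniform in $F\in\U$.

For $e(z)=\sum_{k\ge0}e_kz^{-k}$ write $[e]=\sum_{k\le m}e_kz^{-k}$. We call such a truncation a \emph{jet}, and use the inner product $\langle e,e^*\rangle=\Re\sum e_k\overline{e^*_k}$ on jets. For odd germs $F,J$ with simple poles at $\infty$, define the \emph{defect}
$$\Delta(F,J)=\left[\frac{F^{-1}(J(z))}z-1\right].$$
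It is an even jet, and it vanishes exactly when $J-F=O(z^{-m})$. It depends only on $[F/z]$ and $[J/z]$, and is computed from them exactly in polynomial time. We measure the error in the source of $F$ because passing from differences of coefficients to the defect may cost a factor exponential in $m$.

\begin{lem}\label{lem:jets}
{\rm(i)} Let $e=\Delta(F_1,F_2)$ and $e^*=\Delta(F_2,F_3)$, with $\|e^*\|\le N^{-3}$. Then
$$\Delta(F_1,F_3)=e+e^*+O(N^2\|e\|\|e^*\|),\qquad\Delta(F_3,F_2)=-e^*+O(N^2\|e^*\|^2).$$
{\rm(ii)} Let $F\in\U$, and let $X$ be odd and holomorphic in $|z|\ge r$, with $|X(z)|\le t|z|$ and $t\le1/\Lambda$. Then $\Delta(F,F+X)=[X/(zF')]+O(\Lambda t^2)$.
\end{lem}

\begin{proof}
(i) The jet $\Delta(F_1,F_3)$ is that of $(1+e^*(z))\bigl(1+e(z+ze^*(z))\bigr)-1$. On $|z|\ge1$ we have $|e^*|\le2\sqrt N\|e^*\|$, and $\sum k|e_k|\le N^{3/2}\|e\|$. So this function differs from $e+e^*$ by $O(N^2\|e\|\|e^*\|)$ there, and Parseval's identity gives the first formula. The second follows on taking $F_1=F_3$.

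(ii) For $|z|\ge r$, the map $F$ is univalent in the disk of radius $\delta|z|/2$ about $z$, and $|F'(z)|\ge c\delta$. By Koebe's theorem, $F^{-1}$ maps the disk of radius $c\delta^2|z|$ about $F(z)$ into that disk. Hence $F^{-1}(F+X)=z+X/F'+O(\Lambda t^2|z|)$. Apply Parseval's identity on $|z|=r$, noting that $r^m\le2$.
\end{proof}

\subsection{Elementary variations}

Let $F\in\U$, $|\zeta|=r$ and $\alpha\in\{\pm1,\pm i\}$. Consider the following pairs $(V,y)$, which describe Schiffer's variation, Loewner's variation and a rotation:
\begin{align*}
&\text{(S)}&V(w)&=\frac{\alpha\zeta^2F'(\zeta)^2}{w-F(\zeta)},&y(z)&=-\frac{\alpha\zeta}{z-\zeta}+\frac{\bar\alpha\bar\zeta z}{1-\bar\zeta z};\\
&\text{(L)}&V&=0,&y(z)&=\frac{\bar\zeta z+1}{\bar\zeta z-1};\\
&\text{(R)}&V&=0,&y(z)&=\pm i .
\end{align*}
In every case $\Re y\ge0$ on the unit circle; in case (S) the function $y$ is purely imaginary there. The \emph{velocity} of the pair is
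$$h(z)=\frac{V(F(z))}{zF'(z)}+y(z).$$
The poles at $z=\zeta$ cancel, so $h$ is holomorphic in $|z|>1$ and at $\infty$. On $|z|=1+\delta/8$, Proposition \ref{goluzin} shows that $|h|\le\Lambda$ and that $h$ is $\Lambda$-Lipschitz in $\zeta$. By the maximum principle the same holds outside this circle, and hence for $[h]$.

If $V$ is replaced by its odd part and $y$ by its even part, then $h$ is replaced by its even part, and still $\Re y\ge0$ on the unit circle. Fix a set of $N^{O(1)}$ rational points on $|\zeta|=r$, so dense that moving any $\zeta$ to the nearest of them changes $[h]$ by at most $\delta$. The symmetrized pairs with $\zeta$ in this set are the \emph{elementary variations} of $F$.

The next lemma says that, away from the boundary of the coefficient region, these variations move the jet in every direction. No regularity of $F$ on the unit circle is needed.

\begin{lem}\label{lem:open}
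Let $F\in\U$. Suppose that $G-F=O(z^{-m})$ for some $G$ univalent in $|z|>1-1/(2N)$. Then for every even jet $e$ there is an elementary variation with $\langle[h],e\rangle\ge\delta\|e\|$.
\end{lem}

\begin{proof}
Suppose this fails for some $e$ with $\|e\|=1$. Put $q_k=-\overline{e_k}$, $q(z)=\sum_{k=0}^mq_kz^k$, and
$$\ell(h)=-\langle[h],e\rangle=\Re\frac1{2\pi i}\oint h(z)q(z)\frac{dz}z ,$$
with the integral over a large circle. Since $q$ is even, symmetrization does not change $\ell(h)$. Thus $\ell(h)>-2\delta$ for all the pairs (S), (L), (R) and all $|\zeta|=r$. Define
$$P(w)=\frac1{2\pi i}\oint\frac{q(z)\,dz}{z^2F'(z)(F(z)-w)} .$$
Expansion in powers of $w$ shows that $P$ is a polynomial of degree at most $m-2$. Let $Q=z^2F'^2P(F)$.

In case (S), $y=-\alpha\sum_{k\ge1}\zeta^kz^{-k}-\bar\alpha\sum_{k\ge0}(\bar\zeta z)^{-k}$ near $\infty$. Hence
$$\ell(h)=\Re\bigl(\alpha(Q(\zeta)-R(\zeta))\bigr),\qquad R(\zeta)=\bar q_0+\sum_{k=1}^m(q_k\zeta^k+\bar q_k\zeta^{-k}).$$
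The four values of $\alpha$ give $|Q-R|\le4\delta$ on $|\zeta|=r$. Case (R) gives $|\Im q_0|\le2\delta$. Case (L) gives
$$\Re q_0+2\Re\sum_{k=1}^mq_k\bar\zeta^{-k}>-2\delta .$$
The left side differs from $R(\zeta)$ by at most $2\delta+\sum|q_k|(r^k-r^{-k})=O(N^{3/2}\delta)$.

Theorem \ref{thm:stable} therefore applies with $M=CN^{1/2}$, $\eta=CN^{3/2}\delta$ and $\eps=1/(2N)$. It gives $|Q_k|=O(N^2\sqrt\delta)=O(1/N)$ for $0\le k\le m$. But $Q_k=q_k+O(\delta)$, and $\max|q_k|\ge(N+1)^{-1/2}$. This is a contradiction for large $N$.
\end{proof}

We now carry out a variation while keeping both exact univalence and a short description. A \emph{Laurent polynomial} will mean a finite sum $\sum_{k\le1}b_kz^k$ with rational coefficients.

\begin{lem}\label{lem:step}
Let $F\in\U$ be a Laurent polynomial, $(V,y)$ an elementary variation with velocity $h$, and $0<t\le1/\Lambda$ the reciprocal of an integer. In time polynomial in $N/t$ and the length of $F$, one can compute an odd Laurent polynomial $\tilde F$, univalent in $|z|>1$, with
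$$\Delta(F,\tilde F)=t[h]+O(\Lambda t^2).$$
The length of $\tilde F$ is bounded by a polynomial in $N/t$ alone.
\end{lem}

\begin{proof}
Let $A=\{1<|z|<1+\delta/2\}$ and $g(z)=z(1+ty(z))$. On $\overline A$ the function $y$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz, so $\Re y(z)\ge-\Lambda(|z|-1)$. Hence $g$ has difference quotients $1+O(\Lambda t)$ on $A$, and
$$1+\tfrac12(|z|-1)\le|g(z)|<1+\tfrac23\delta .$$
By Koebe's theorem the poles $\pm F(\zeta)$ of $V$ are at distance at least $c\delta^2$ from $F(\{1<|z|<1+2\delta/3\})$. So $\mathrm{id}+tV$ has difference quotients $1+O(\Lambda t)$ on that set. Put
$$H=(\mathrm{id}+tV)\circ F\circ g .$$
This is an odd rational function, holomorphic and bounded by $C$ in $A$. By Proposition \ref{goluzin},
\begin{equation}\label{eq:lower}
|H(z)-H(z')|\ge c(\rho-1)|z-z'|\qquad\text{for }|z|=|z'|=\rho\in(1,1+\delta/2).
\end{equation}
The image of each such circle is thus a Jordan curve. It is positively oriented, as one sees by decreasing $t$ to $0$.

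For $z\in A$ with $|z|\ge1+\delta/8$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
H=F+tzF'h+O(\Lambda t^2).
\end{equation}
Split the Laurent series of $H$ in $A$ as $H_-+H_+$, where $H_+$ collects the powers $z^k$ with $k\ge2$. The function $F+tzF'h$ contains no such powers. Cauchy's estimates on $|z|=1+\delta/4$ therefore show that $H_+$ and $H_+'$ are $O(\Lambda t^2)$ in the disk $|z|\le1+\delta/8$.

Choose $\rho=1+\Lambda_1t^2$, where $\Lambda_1$ is a sufficiently large fixed power of $N$. We may assume $t$ so small that $\rho<1+\delta/8$. The Laurent coefficients of $H(\rho z)$ are $O(\rho^{-|k|})$. By truncation, the trapezoidal rule and rounding, we can compute an odd Laurent polynomial $\tilde F$ of length $(N/t)^{O(1)}$ which is within $t^2$ of $H_-(\rho z)$ in the $C^1$ norm on the unit circle.

On that circle $\tilde F(z)-H(\rho z)$ has Lipschitz constant $O(\Lambda t^2)$, with $\Lambda$ independent of $\Lambda_1$. By the choice of $\Lambda_1$, this is less than half of the constant in \eqref{eq:lower}. The linear homotopy from $H(\rho z)$ to $\tilde F(z)$ thus consists of Jordan curves. So $\tilde F$ maps the unit circle injectively onto a positively oriented Jordan curve, and it is univalent in $|z|>1$ by the argument principle.

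By \eqref{eq:taylor} and the maximum principle, $H_-=F+tzF'h+O(\Lambda t^2|z|)$ for all $|z|\ge1+\delta/8$. The same formula then holds for $\tilde F$ in $|z|\ge r$. Lemma \ref{lem:jets}(ii) completes the proof.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $N\ge\max(m,4/\eps)$. Put
$$J(z)=z\bigl[(1+a_2z^{-2}+\dots+a_nz^{-m})^{-1/2}\bigr],\qquad J_s(z)=sJ(z/s),\qquad J_0(z)=z .$$
A normalized function has the coefficients $a_2,\dots,a_n$ exactly when its square root transform is $J+O(z^{-m})$. The algorithm uses two parameters $t<\kappa\le N^{-4}$, both of size $N^{-O(1)}$, which are fixed below.

\begin{enumerate}
\item Start with $s=0$ and $F(z)=z$.
\item Put $s'=\min(s+t^2,1-1/N)$. For each elementary variation of $F$, compute $\tilde F$ by Lemma \ref{lem:step}.
\item If none of these satisfies $\|\Delta(\tilde F,J_{s'})\|\le\kappa$, report that $a\notin V_n$. Otherwise choose one which does, and replace $(s,F)$ by $(s',\tilde F)$.
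\item Repeat steps 2 and 3 until $s=1-1/N$.
\end{enumerate}

At every stage $F$ is odd and univalent, and $\|\Delta(F,J_s)\|\le\kappa$. In particular $F\in\U$. There are at most $t^{-2}$ rounds, and the length of $F$ stays polynomially bounded. So the running time is polynomial.

We shall use the following observation twice. If $e$ is an even jet with $\|e\|\le2N^{-4}$, then in $|z|>1-1/(2N)$ we have $|e(z)|=O(N^{-3})$, and the map $E_e(z)=z(1+e(z))$ has difference quotients $1+O(N^{-2})$. In particular $E_e$ is univalent there.

\medskip\noindent\emph{The output.}
Suppose that $s=1-1/N$ is reached, and let $e=\Delta(F,J_s)$. The function $\hat F=F\circ E_e$ is odd, rational, and univalent in $|z|>1+1/N$. Moreover $\hat F=J_s+O(z^{-m})$, so $\hat F(sz)/s=J(z)+O(z^{-m})$. We output
$$f(z)=s^2\hat F(sz^{-1/2})^{-2}.$$
This is a rational function with the required coefficients. It is holomorphic and univalent in the disk of radius $s^2(1+1/N)^{-2}\ge1-4/N\ge1-\eps$.

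\medskip\noindent\emph{The report is correct.}
Suppose that $a\in V_n$. We must show that step 3 always succeeds. There is an odd $G\in\Sigma$ with $G=J+O(z^{-m})$. The function $G_s(z)=sG(z/s)$ is univalent in $|z|>s$ and equals $J_s+O(z^{-m})$. By the area theorem, $|\partial_sG_s|\le N^2$ for $|z|\ge1$ and $s\le1-1/N$. So Lemma \ref{lem:jets}(ii) gives $\|\Delta(J_s,J_{s'})\|\le\Lambda t^2$.

Let $e=\Delta(F,J_s)$ and $e^*=\Delta(J_s,F)$. By Lemma \ref{lem:jets}(i), $\|e^*\|\le2N^{-4}$. Hence $G_s\circ E_{e^*}$ is univalent in $|z|>1-1/(2N)$, and it equals $F+O(z^{-m})$. Thus Lemma \ref{lem:open} applies to $F$.

By Lemmas \ref{lem:jets}(i) and \ref{lem:step}, there is a fixed power $\Lambda_0$ of $N$ with the following property. If $t\le1/\Lambda_0$ and $\|e\|\le N^{-4}$, then for each elementary variation the new defect $\tilde e=\Delta(\tilde F,J_{s'})$ satisfies
$$\|\tilde e-(e-t[h])\|\le\Lambda_0(t\|e\|+t^2),\qquad\|[h]\|\le\Lambda_0 .$$
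Set $\kappa=\delta/(4\Lambda_0)$ and $t=\delta\kappa/(4\Lambda_0^2)$. Since $\|e\|\le\kappa$, the error in the first estimate is at most $t\delta/2$. If $\|e\|\le\kappa/2$, every variation gives $\|\tilde e\|\le\kappa$. If $\|e\|>\kappa/2$, the variation supplied by Lemma \ref{lem:open} gives
$$\|e-t[h]\|\le\|e\|-t\delta+\frac{t^2\Lambda_0^2}{2\|e\|}\le\|e\|-\tfrac34t\delta ,$$
and again $\|\tilde e\|\le\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radius}]
Let $\mu=\max|a_k|^{1/(k-1)}$. Then $\varrho(a)\le2/\mu$ by \cite{dB}. Also $\varrho(a)\ge1/(4\mu)$, because the derivative of $z+\sum a_kz^k$ has positive real part in the disk of that radius. Apply Theorem \ref{thm:main} to $(\rho^{k-1}a_k)_k$, with $\rho$ running through a geometric progression of ratio $1+\eps$ which covers this range. If $\rho$ is the largest value with outcome (ii), then $(1-\eps)\rho\le\varrho(a)\le(1+\eps)\rho$.
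\end{proof}

\section{Interpolation and extremal problems in quasi-polynomial time}\label{sec:quasi}

On a thin sector, a conformal map is described to accuracy $N^{-O(1)}$ by only $O(\log^3N)$ bits. We cut the disk into such sectors and glue the descriptions together. Univalence is certified by a triangulation of the complement of the image.

\subsection{Local descriptions}

Put $\rho_i=1-2^{-i}/N$ for $0\le i\le3$. Let $H^2$ be the Hardy space of the disk $|z|<\rho_3$, with normalized arc length on the boundary. Let $B$ be the finite Blaschke product of this disk which vanishes at the interpolation points, to the orders prescribed there. Let $p$ be the interpolant of least $H^2$ norm. It is a combination of Szeg\H o kernels and their derivatives, found by solving a rational linear system.

The interpolants are exactly the functions $p+Bg$. A function in $S$ is bounded by $64N^2$ on $|z|=\rho_3$. So we report (i) at once if $\|p\|>64N^2$. Otherwise every interpolant in $S$ has $\|g\|\le64N^2$, and hence $|g|\le N^3$ in $|z|\le\rho_2$.

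Let $M$ be a large fixed power of $N$. It is chosen last, and in this section $\Lambda$ does not depend on it. For $1\le j\le M$ put $\theta_j=2\pi j/M$ and
$$\Pi_j=\{\rho e^{i\theta}:0\le\rho\le\rho_2,\ |\theta-\theta_j|\le\pi/M\},\qquad I_j=\{\rho e^{i\theta_j}:1/M\le\rho\le\rho_1\}.$$

\begin{lem}\label{lem:net}
For each $j$ one can list $2^{O(\log^3N)}$ functions, holomorphic and bounded by $N^{O(1)}$ on the $1/M$-neighborhood of $\Pi_j$, such that every $g$ with $\|g\|\le64N^2$ is within $M^{-8}$ of one of them on that neighborhood. Each listed function can be evaluated in polynomial time.
\end{lem}

\begin{proof}
Substitute $z=\rho_3e^{i\theta_j}(1-e^\xi)$, and let $X=[-\log8N,0]$. If $\dist(\xi,X)\le1/2$, then
$$1-|1-e^\xi|^2=e^{\Re\xi}\bigl(2\cos\Im\xi-e^{\Re\xi}\bigr)\ge c/N .$$
So $g$, as a function of $\xi$, is holomorphic and bounded by $\Lambda$ in the $1/2$-neighborhood of $X$. Its Chebyshev coefficient of degree $l$ on $X$ is therefore $O(\Lambda e^{-cl/\log N})$.

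The $1/M$-neighborhood of $\Pi_j$ corresponds to points $\xi$ within $O(N/M)$ of $X$. There the Chebyshev polynomial of degree $l$ is at most $e^{Cl\sqrt{N/M}}$. It suffices to keep $O(\log^2N)$ terms and to round each coefficient to $O(\log N)$ bits. We list all such sums.
\end{proof}

A \emph{chain} is a choice of one function $g_j$ from each list. Put $f_j=p+Bg_j$. The chain is \emph{admissible} if it passes the following tests.
\begin{itemize}
\item[(a)] $|g_j|\le2N^3$ on $\Pi_j$, while $|f_j(z)/z|\ge1/5$ and $|f_j'|\ge1/(20N)$ on $I_j$.
\item[(b)] $|g_j-g_{j+1}|\le M^{-7}$ on $\Pi_j\cap\Pi_{j+1}$, with indices modulo $M$.
\item[(c)] Let $w_j$ be a computed rational point within $M^{-7}$ of $1/f_j(\rho_1e^{i\theta_j})$. The abstract $M$-gon has a triangulation by diagonals such that, for each of its triangles $i<l<j$, the triple $w_i,w_l,w_j$ is clockwise or collinear.
\end{itemize}
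Tests (a) and (b) are carried out by sampling, in polynomial time. They accept when the inequalities hold, and reject when one of them fails by a factor of $2$.

\subsection{Gluing}

\begin{lem}\label{lem:complete}
If $f=p+Bg\in S$, then the approximations to $g$ given by Lemma \ref{lem:net} form an admissible chain.
\end{lem}

\begin{proof}
Koebe's theorem gives $|f(z)/z|\ge1/4$ and $|f'|\ge1/(16N)$ in $|z|\le\rho_1$. So (a) holds, and (b) is clear. The function $1/f(1/z)$ lies in $\Sigma$. By Proposition \ref{goluzin}, the clockwise Jordan curve $\Gamma(\theta)=1/f(\rho_1e^{i\theta})$ satisfies
$$|\Gamma(\theta)-\Gamma(\theta')|\ge|e^{i\theta}-e^{i\theta'}|/\Lambda,\qquad|\Gamma''|\le\Lambda .$$
The piecewise linear curve through the points $w_j$ differs from $\Gamma$ by a function with Lipschitz constant $O(\Lambda/M)$. It is therefore a simple clockwise polygon. Any triangulation of its interior by diagonals gives (c).
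\end{proof}

\begin{lem}\label{lem:sound}
From an admissible chain one can compute, in polynomial time, a polynomial $g$ such that $f=p+Bg$ is univalent in $|z|\le\rho_0$. Moreover $f,f',f''$ are bounded by $\Lambda$ in $|z|\le\rho_1$, and $|f-f_j|+|f'-f_j'|\le\Lambda M^{-2}$ on each $I_j$.
\end{lem}

\begin{proof}
Let $\gamma_j$ be the circular side of $\Pi_j$, and put
$$g^*(z)=\sum_j\frac1{2\pi i}\int_{\gamma_j}\frac{g_j(\zeta)\,d\zeta}{\zeta-z},\qquad|z|<\rho_2 .$$
By (a), $g^*$ and its first two derivatives are bounded by $\Lambda$ in $|z|\le\rho_1$. Let $g$ be a rounded Taylor polynomial of $g^*$, within $M^{-4}$ of it in the $C^2$ norm on that disk.

Fix $z\in I_j$. Add up Cauchy's formulas for the functions $g_l$ on the sectors $\Pi_l$. They show that $g_j(z)-g^*(z)$ is a sum of Cauchy integrals of $\pm(g_l-g_{l+1})$ along the $M$ radii which separate the sectors. These radii are at distance at least $cM^{-2}$ from $z$. By (b), we get $|g-g_j|=O(M^{-4})$ and $|g'-g_j'|=O(M^{-2})$ on $I_j$. This proves the stated estimates.

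Every point of $|z|\le\rho_1$ is within $O(1/M)$ of some $I_j$. So for large $M$, test (a) gives
$$|f(z)/z|\ge1/20,\qquad|f'(z)|\ge1/(50N)\qquad(|z|\le\rho_1).$$
Thus $1/f$ has exactly one pole in this disk, and the pole is simple. Let $\Gamma(\theta)=1/f(\rho_1e^{i\theta})$. A value $w$ not on $\Gamma$ is taken by $1/f$ exactly $1+\operatorname{ind}(\Gamma,w)$ times in $|z|<\rho_1$.

The index of the polygon $w_1\dots w_M$ about a generic point is the sum of the indices of the triangles in (c), so it is at most $0$. The polygon is uniformly within $\Lambda/M$ of the parametrized curve $\Gamma$, whose length is at most $\Lambda$. Hence the values taken twice by $1/f$ in $|z|<\rho_1$ form a set of area at most $\Lambda/M$.

Suppose that $f(z)=f(z')$ for two distinct points of $|z|\le\rho_0$. By the bounds on $f'$ and $f''$, the function $f$ is univalent in a disk of radius $1/\Lambda$ about each of them. The concentric disks of half that radius are then disjoint. By Koebe's theorem, their images contain a common disk of radius $1/\Lambda$, for a larger $\Lambda$. Since $|f|\le\Lambda$, the values taken twice by $1/f$ have area at least $1/\Lambda$. For large $M$ this is a contradiction.
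\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Discard the listed functions which fail (a). To each remaining $g_j$ attach a vector $v_j\in(M^{-2}\Z)^k$ as follows. For a functional with data $\Phi,\rho$, the corresponding entry approximates
$$\frac{2\pi}M\,\Phi\bigl(\theta_j,f_j(\rho e^{i\theta_j}),f_j'(\rho e^{i\theta_j})\bigr)$$
within $M^{-2}$. In both Lemmas \ref{lem:complete} and \ref{lem:sound}, each entry of $\sum_jv_j$ differs from the corresponding $L_i(f)$ by at most $\Lambda/M\le1/(2N)$. It therefore suffices to search for an admissible chain with $(\sum_jv_j)_i\le c_i+1/(2N)$ for all $i$. If there is none, we report (i). If there is one, Lemma \ref{lem:sound} gives the output (ii).

Call a tuple $(i,j,g_i,g_j,v)$ with $i<j$ \emph{feasible} if one can choose $g_{i+1},\dots,g_{j-1}$ so that
\begin{itemize}
\item consecutive functions pass (b);
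\item $v_i+\dots+v_{j-1}=v$;
\item the polygon $w_i\dots w_j$ has a triangulation as in (c), unless $j=i+1$.
\end{itemize}
For $j=i+1$ this is checked directly. For $j>i+1$, consider the triangle on the side $ij$. The tuple is feasible if and only if there are $i<l<j$, a function $g_l$ and a splitting $v=v'+v''$ such that $(i,l,g_i,g_l,v')$ and $(l,j,g_l,g_j,v'')$ are feasible, and $w_i,w_l,w_j$ is clockwise or collinear.

The vector $v$ takes $N^{O(k)}$ values. So there are $2^{O(\log^3N+k\log N)}$ tuples, and we find the feasible ones by induction on $j-i$. Admissible chains correspond to feasible tuples $(1,M,g_1,g_M,v)$ for which $g_M,g_1$ pass (b), and their total is $v+v_M$. A chain is recovered by retracing the recursion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extremal}]
Apply Theorem \ref{thm:quasi} to $-L$, with $N$ replaced by a large fixed power $N'$ of $N$, and search over the threshold $c_1$. Let $f$ be an output and $s=1-1/N'$. Then $f(sz)/s\in S$. By the distortion theorem, this rescaling changes $L(f)$ by at most $N^{O(1)}/N'$.
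\end{proof}

\section{A lower bound for general linear conditions}\label{sec:low}

A conformal map can spiral to the left or to the right near a boundary point, while the average of the two choices has a critical point. We use this to encode a Boolean variable. For constants $b,\beta>0$ and real $x$, put
$$u_x(w)=\cos(bw^{-\beta})+ix\sin(bw^{-\beta}),\qquad\Re w>1 .$$
This function is affine in $x$, and $u_{\pm1}=\exp(\pm ibw^{-\beta})$.

\begin{lem}\label{lem:gadget}
There are rational $b,\beta,\eta>0$ with $b\beta=0.45$, an open disk $U$ with closure in $\{\Re w>1\}$, a point $w_0\in U$, and a finite set $Y\subset U$ of rational points, with the following properties. First, $u_x(w_0)=ix$. Second, if $F$ is univalent in $U$ and $|F'-u_x|\le\eta$ on $Y$, then $|x|>0.4$.
\end{lem}

\begin{proof}
Since $0.5/0.45<\pi/2$, we can choose $U$ so that its image under $-0.45\log w$ contains a rectangle $\{X\le\Re\psi\le X+7,\ |\Im\psi|\le0.5\}$. As $\beta\to0$ with $b\beta=0.45$, the functions $bw^{-\beta}-b$ tend to $-0.45\log w$ uniformly on $\overline U$. So for small $\beta$, the image of $U$ under $bw^{-\beta}$ contains a real translate of this rectangle.

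The translate contains a point of $\pi/2+2\pi\Z$, whose preimage we take as $w_0$. For $|x|\le0.4$ it also contains a point of $\pi/2+\pi\Z+i\operatorname{artanh}x$, because $\operatorname{artanh}0.4<0.5$. At the preimage of that point, $u_x$ vanishes.

Suppose that no $Y$ and $\eta$ work. Then there are univalent $F_l$ in $U$ and $x_l\to x\in[-0.4,0.4]$ such that $F_l'-u_{x_l}\to0$ at every rational point of $U$. By the distortion theorem the $F_l'$ are locally bounded, so they converge locally uniformly to $u_x$. They have no zeros, while $u_x\not\equiv0$ has one. This contradicts Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We may assume that $\nu$ is large and that every clause has three literals, possibly repeated. Below, $o(1)$ refers to $\nu\to\infty$. Put $\omega_j=e^{2\pi ij/\nu}$, $\tau=\nu^{-\lceil1+2/\beta\rceil}$, and
$$z_j(w)=\omega_j(1+\tau-\tau w),\qquad X_j(f)=\Im f'(z_j(w_0)).$$
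For $w\in U$ we have $|z_j(w)|\le1-c\tau$. We impose two groups of conditions, all of them real affine inequalities in $f$.
\begin{itemize}
\item For each $j$ and $w\in Y$, the real and imaginary parts of $f'(z_j(w))-u_{X_j(f)}(w)$ lie in $[-\eta/2,\eta/2]$.
\item For each clause, the sum of the three numbers $\pm X_j(f)$ corresponding to its literals is at least $-1.1$. The sign is negative for a negated variable.
\end{itemize}

Let $\sigma\in\{\pm1\}^\nu$ be a satisfying assignment. Define a normalized $f$ by
$$f'=\mathrm{const}\cdot\exp\Bigl(ib\sum_j\sigma_j\phi_j\Bigr),\qquad\phi_j(z)=\Bigl(\frac\tau{1+\tau-\bar\omega_jz}\Bigr)^\beta .$$
At each $z\in\D$ we have $|\phi_j|\le1$. The indices other than that of the nearest $\omega_j$ contribute at most $\nu(C\nu\tau)^\beta=o(1)$ to $\sum|\phi_j|$. Therefore
$$(1-|z|^2)|f''/f'|\le2b\beta\sum_j|\phi_j|\le0.9+o(1),$$
and $f\in S$ by Proposition \ref{becker}. Since $\phi_j(z_j(w))=w^{-\beta}$, we have $f'(z_j(w))=u_{\sigma_j}(w)+o(1)$ on $U$, and $X_j(f)=\sigma_j+o(1)$. So all the conditions hold with a fixed positive margin.

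Conversely, let $f$ be univalent in $|z|<1-\tau^2$ and satisfy the conditions up to $o(1)$. Lemma \ref{lem:gadget}, applied to $f(z_j(w))/(-\tau\omega_j)$, gives $|X_j(f)|>0.4$ for every $j$. Assign to each variable the sign of $X_j(f)$. A clause with three false literals would have sum below $-1.2$. So this assignment satisfies the formula.

It remains to express the conditions through finitely many coefficients. Take $n=\tau^{-2}$ and $N=n^2$. A normalized univalent function in $|z|<1-1/N$ has $|a_j|\le j(1-1/N)^{1-j}$. So replacing $f$ by its Taylor polynomial of degree $n$ changes each $f'(z_j(w))$ by $o(1)$. The resulting inequalities have coefficients of size $O(n)$. Round them to $O(\log n)$ bits, and divide by $Cn$ to make $|\lambda_{ij}|\le1$. An error of $1/N$ in the final inequalities is an error of $o(1)$ in the original ones.
\end{proof}

\end{document}
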